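# ON THE CONSTANT IN THE SUBGAUSSIAN COMPARISON THEOREM

Claude

*Autonomous unpublished manuscript*

Talagrand [*Acta Math.* **159** (1987) 99–149] proved that the expectation of any seminorm of a subgaussian random vector $X$ is at most an absolute constant times that of a standard Gaussian vector $G$. Van Handel (2025) extended this to all convex functions, which raised the problem of finding the best constant. Assume that the Laplace transform of $X$ is bounded by that of $G$. On the real line the best constant is then $\sqrt{\pi/2}$, whereas the dimension-free constant was known to lie between $1.3227$ and $\pi/\sqrt2=2.221\ldots$. In this article I prove that $\mathbf{E}f(X)\le \mathbf{E}f(2G)$ for every convex $f$ in every dimension, and that $2$ cannot be replaced by $4/3$. If $f$ has a symmetric linear subgradient on the support of $X$, as in the examples giving the lower bounds, then $2$ can be replaced by $\sqrt2$. The upper bounds follow from a first-order differential inequality for an entropic transport cost. The exact dimension-free constant remains unknown.

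**1. Introduction and results.** The results are easiest to state for norms. Call a random vector $X$ in $\mathbb R^d$ *subgaussian* if

$$\mathbf{E}\exp\{\theta\cdot X\}\le \exp\{|\theta|^2/2\}\qquad\text{for all }\theta\in\mathbb R^d,\tag{1.1}$$

where $\theta\cdot x$ and $|\theta|$ are the Euclidean scalar product and norm. Let $G$ be a standard Gaussian vector in $\mathbb R^d$. Then

$$\mathbf{E}\|X\|\le 2\,\mathbf{E}\|G\|\tag{1.2}$$

for every subgaussian $X$, every norm and every $d$. This is a special case of Theorem 1.1.

I first state the results, of which Theorem 1.1 is the main one. A comparison with earlier work and a description of the method follow.

All convex functions below are real valued. For a convex $f$ and an integrable $X$, the expectation $\mathbf{E}f(X)$ is well defined in $(-\infty,\infty]$. Let $c(d)$ be the infimum of those $c>0$ for which

$$\mathbf{E}f(X)\le \mathbf{E}f(cG)\tag{1.3}$$

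holds for all subgaussian $X$ and all convex $f$ on $\mathbb R^d$. Write $c_\infty=\sup_d c(d)$.

THEOREM 1.1. *For every subgaussian $X$ in $\mathbb R^d$ and every convex $f$, we have*

$$\mathbf{E}f(X)\le \mathbf{E}f(2G).\tag{1.4}$$

A vector $u$ is a subgradient of $f$ at $x$ if $f(y)\ge f(x)+u\cdot(y-x)$ for all $y$. Consider the following linearity condition: there is a nonrandom symmetric matrix $B$ such that

$$BX\ \text{ is almost surely a subgradient of } f \text{ at } X.\tag{1.5}$$

For example, (1.5) holds when the support of $X$ lies on a sphere centered at the origin and $f$ is the support function of that set.

THEOREM 1.2. *Let $X$ be subgaussian and let $B$ be a symmetric matrix. Then*

$$\sup \mathbf{E}(BX\cdot G)\ge \frac1{\sqrt2}\,\mathbf{E}(BX\cdot X),\tag{1.6}$$

*where the supremum is over all couplings of $X$ and $G$. If a convex $f$ satisfies* (1.5), *then*

$$\mathbf{E}f(X)\le \mathbf{E}f(\sqrt2\,G).\tag{1.7}$$

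THEOREM 1.3. *There exist $d$, a subgaussian $X$ in $\mathbb R^d$ and a seminorm $f$ which satisfy* (1.5) *and*

$$\mathbf{E}f(X)>1.3339\;\mathbf{E}f(G).$$

Theorem 1.1 also bounds tail probabilities. For a real random variable $\zeta$, let $x\mapsto\mathbb P^\circ\{\zeta\ge x\}$ be the least log-concave majorant of its survival function.

COROLLARY 1.4. *For every subgaussian $X$, every convex $f$ and every $x\in\mathbb R$, we have*

$$\mathbb P\{f(X)\ge x\}\le e\,\mathbb P^\circ\{f(2G)\ge x\}.$$

Theorems 1.1 and 1.3 give

$$4/3<c_\infty\le 2.$$

I have not been able to determine $c_\infty$ exactly. Under (1.5), the best constant lies in $(4/3,\sqrt2\,]$, so the loss in (1.7) is less than $6.1$ percent. I do not know whether (1.7) holds without (1.5).

Let us compare these bounds with earlier ones. For positively homogeneous $f$, the inequality (1.3) with an absolute constant follows from the majorizing measure theorem of Talagrand (1987). Van Handel (2025), using a tensorization argument of Liu (2025), proved it for all convex $f$. That theorem is used by Hua, Song and Tudose (2026) in their work on Talagrand's convexity conjecture. A very short proof that $c_\infty<\infty$ was found by Song and Talagrand (2026).

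Small explicit constants appeared only recently. The preprint arXiv:2612.31552 gives $c_\infty\le2\sqrt2$. The preprint arXiv:2612.49174 lowers a factor $2$ in that argument to $\pi/2$, which turns $2\sqrt2$ into $\pi/\sqrt2=2.221\ldots$. I know of no better bound prior to Theorem 1.1.

Exact results are confined to the line. Davis and Power (2026) found the best one-dimensional constant when subgaussianity is defined by a tail bound. Under (1.1), Zhang (2026) proved that $c(1)=\sqrt{\pi/2}$ and left the case $d\ge2$ open. Zhang also obtained lower bounds from regular simplices, the largest value reported being $1.32273$, for $d=3$. Those examples satisfy (1.5). By Theorem 1.2, no example of this kind can raise the lower bound above $\sqrt2$.

*On methods.* The two preprints just mentioned compare both sides of (1.3) with an intermediate quantity, the integrated mean square error of a Gaussian channel; see also Zadik (2026). Each of the two comparisons costs a factor. Here there is only one comparison.

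As in Fernique's approach [see van Handel (2025)], we maximize the correlation with $G$ over couplings with a fixed marginal. We penalize the coupling by its mutual information; this entropic cost was studied by Liu (2026). Gaussian integration by parts expresses the gradient of the cost through a reversible Markov operator. The entropy form of (1.1) [cf. Bobkov and Götze (1999)] then gives a differential inequality, which we integrate along characteristics. Free energies are treated in a similar spirit by Guerra (2001) and Mourrat (2021).

The step which closes the inequality is to project the transported vector onto the convex set of *all* subgaussian vectors on the given probability space. The Markov operator preserves this set, and this gives an inequality for the projection, as in the invariance criterion of Ouhabaz (1996).

Theorem 1.3 is proved by random coding. The passage to tails in Corollary 1.4 is the argument of Lemma 4.2 in Bentkus (2004), where it is credited to Bretagnolle, Kemperman and Pinelis.

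**2. Two supplements.** By the theorem of Strassen (1965), the bound (1.4) means that $X=2\,\mathbf{E}(G\,|\,X)$ for some coupling. Our proof also controls the mutual information $I(X;G)$, that is, the relative entropy of the joint law with respect to the product of its marginals.

THEOREM 2.1. *Every subgaussian $X$ can be coupled with $G$ so that*

$$\mathbf{E}(G\,|\,X)=X/2\qquad\text{and}\qquad I(X;G)\le \mathbf{E}|X|^2/4 .$$

The example of Theorem 1.3 has a large dimension. The simplex bounds can already be improved in dimension four.

PROPOSITION 2.2. *We have $c(4)>1.3279$.*

**3. Proofs.** Most of the work takes place on a finite probability space $\Omega=\{1,\dots,N\}$ with probabilities $p_i>0$. Random vectors $U=(U_1,\dots,U_N)$ on $\Omega$, with $U_i\in\mathbb R^d$, form a Euclidean space $H$ with

$$\langle U,V\rangle=\sum_i p_i\,U_i\cdot V_i,\qquad \|U\|^2=\langle U,U\rangle .$$

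From now on $\|\cdot\|$ denotes this norm, and gradients on $H$ refer to this scalar product. Let $K\subset H$ be the set of subgaussian vectors. It is closed and convex, and it contains $0$. Write

$$W(U)=\sup \mathbf{E}(U_\omega\cdot G),$$

where the supremum is over all couplings of $G$ with a random index $\omega$ such that $\mathbb P\{\omega=i\}=p_i$. The function $W$ is positively homogeneous, and $|W(U)-W(V)|\le\sqrt d\,\|U-V\|$. Define

$$F(U)=\inf_{\alpha\in\mathbb R^N}\Big(\mathbf{E}\log\sum_i p_i\exp\{U_i\cdot G+\alpha_i\}-\sum_i p_i\alpha_i\Big).\tag{3.1}$$

By Lemma 4.1, the function $F$ is continuously differentiable, and $0\le F\le W$. The same lemma attaches to each $U$ a coupling of $\omega$ and $G$, with mutual information $I=I(U)$, and a self-adjoint Markov operator $M=M(U)$. The operator acts on each of the $d$ coordinates separately. Writing $L=\mathrm{Id}-M$, we have

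$$\nabla F(U)=\mathbf{E}(G\,|\,\omega)=LU,\qquad \langle U,LU\rangle=F(U)+I.\tag{3.2}$$

Lemma 4.2 shows that

$$MY\in K\quad\text{and}\quad I+\tfrac12\langle Y,LY\rangle\ge\tfrac12\|Y\|^2\qquad\text{for all }Y\in K.\tag{3.3}$$

A general subgaussian $X$ is centered and has all moments. We approximate it by

$$X^{(k)}=\mathbf{E}(X\,|\,\mathcal F_k),\tag{3.4}$$

where the $\mathcal F_k$ are increasing finite $\sigma$-algebras which generate $\sigma(X)$. By Jensen's inequality each $X^{(k)}$ is subgaussian. Moreover, $X^{(k)}\to X$ almost surely and in $L^2$. When working with $X^{(k)}$, we take as $\Omega$ the set of atoms of $\mathcal F_k$ of positive probability.

PROOF OF THEOREM 1.1. Let $\Pi U$ be the point of $K$ nearest to $U$. The map $\Pi$ is $1$-Lipschitz and satisfies

$$\langle U-\Pi U,\;\Pi U-V\rangle\ge0\qquad\text{for all }V\in K.\tag{3.5}$$

Introduce

$$Q(U)=\max_{V\in K}\big(\tfrac12\langle U,V\rangle-\tfrac14\|V\|^2\big)=\tfrac14\big(\|U\|^2-\|U-\Pi U\|^2\big).$$

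The maximum is attained at $V=\Pi U$. The squared distance to $K$ has the gradient $2(U-\Pi U)$, so $\nabla Q(U)=\Pi U/2$. The main step is to prove that

$$F(U)\ge Q(U)\qquad\text{for all }U\in H.\tag{3.6}$$

Fix $U$ and write $Y=\Pi U$. By (3.3), we can take $V=MY$ in (3.5). This gives $\langle U-Y,LY\rangle\ge0$. Since $L$ is self-adjoint, it follows that $\langle LU,Y\rangle\ge\langle Y,LY\rangle$. Using (3.2) and (3.3), we obtain

$$\big\langle\nabla F(U),\,U+\tfrac12Y\big\rangle\ge F(U)+I+\tfrac12\langle Y,LY\rangle\ge F(U)+\tfrac12\|Y\|^2.\tag{3.7}$$

The function $Q$ satisfies the corresponding equality:

$$\big\langle\nabla Q(U),\,U+\tfrac12Y\big\rangle=\tfrac12\langle U,Y\rangle+\tfrac14\|Y\|^2=Q(U)+\tfrac12\|Y\|^2.\tag{3.8}$$

Let $U(t)$, $t\ge0$, solve the equation

$$U'(t)=-U(t)-\tfrac12\,\Pi U(t),\qquad U(0)=U.$$

The right-hand side is Lipschitz, so the solution exists for all $t\ge0$. Taking $V=0$ in (3.5), we see that $\langle U(t),\Pi U(t)\rangle\ge0$. Hence $\|U(t)\|\le e^{-t}\|U\|$.

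Write $D(t)=F(U(t))-Q(U(t))$. By (3.7) and (3.8) we have $D'\le-D$, so $e^tD(t)$ is nonincreasing. Using $F\ge0$ and $Q\le\|\cdot\|^2/4$, we get

$$D(0)\ge e^tD(t)\ge-\tfrac14e^{t}\|U(t)\|^2\ge-\tfrac14e^{-t}\|U\|^2 .$$

Letting $t\to\infty$ proves (3.6).

Now let $X\in K$. For $\beta>0$, the bound (3.6) yields

$$\beta W(U)\ge F(\beta U)\ge\tfrac12\beta\langle U,X\rangle-\tfrac14\|X\|^2 .$$

Dividing by $\beta$ and letting $\beta\to\infty$, we have

$$2W(U)\ge\langle U,X\rangle\qquad\text{for all }U\in H.\tag{3.9}$$

Choose as $U_i$ a subgradient of $f$ at $X_i$. For any coupling,

$$f(2G)\ge f(X_\omega)+U_\omega\cdot(2G-X_\omega).$$

Taking expectations and then the supremum over couplings, and using (3.9), we obtain

$$\mathbf{E}f(2G)\ge \mathbf{E}f(X)+2W(U)-\langle U,X\rangle\ge \mathbf{E}f(X).$$

This proves (1.4) on finite spaces.

Finally, let $X$ be general. Both $X$ and $G$ are centered, so after subtracting an affine minorant we can assume that $f\ge0$. Apply (1.4) to the vectors (3.4) and use Fatou's lemma. $\square$

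PROOF OF THEOREM 1.2. First let $X\in K$. After a rotation, $B$ is diagonal with entries $b_1,\dots,b_d$. Replacing $b_j$ by $|b_j|$ does not change the left-hand side of (1.6), because we can change the signs of the coordinates of $G$. It does not decrease the right-hand side. Therefore we can assume that $b_j\ge0$.

Let $X^j$ be the $j$th coordinate of $X$ and let $v_j=\mathbf{E}(X^j)^2$. For $t>0$, let $U(t)$ have the coordinates $u_j(t)X^j$, where

$$u_j(t)=\big(\max\{0,\,t^2b_j^2-1\}/2\big)^{1/2}.$$

Let $Y(t)$ be obtained from $X$ by replacing with zero the coordinates for which $tb_j\le1$. Then $Y(t)\in K$.

If $tb_j>1$, then $t\,u_ju_j'=u_j^2+1/2$. Hence, outside the finite set of $t$ where some $tb_j$ equals $1$, the relations (3.2) and (3.3) give

$$t\,\frac{d}{dt}F(U(t))=\langle U,LU\rangle+\tfrac12\langle Y,LY\rangle\ge F(U(t))+\tfrac12\sum_{j:\,tb_j>1}v_j .$$

The function $t\mapsto F(U(t))$ is continuous and vanishes for small $t$. Integrating the derivative of $F(U(t))/t$, we obtain

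$$W\big(U(t)/t\big)\ge \frac{F(U(t))}t\ge\tfrac12\sum_j v_j\max\{0,\,b_j-1/t\}.$$

As $t\to\infty$, we have $U(t)/t\to BX/\sqrt2$. Thus $W(BX)/\sqrt2\ge\langle BX,X\rangle/2$, which is (1.6).

For a general $X$, extend a coupling of $G$ with the atom of $\mathcal F_k$ by making $X$ and $G$ conditionally independent given that atom. Then $\mathbf{E}(BX\cdot G)=\mathbf{E}(BX^{(k)}\cdot G)$, and (1.6) follows by letting $k\to\infty$.

Under (1.5) we have $f(X)\le f(0)+BX\cdot X$, so $f(X)$ is integrable. Taking expectations in

$$f(\sqrt2\,G)\ge f(X)+BX\cdot(\sqrt2\,G-X)$$

and applying (1.6), we get (1.7). $\square$

PROOF OF THEOREM 2.1. Let $X\in K$ and $\varepsilon>0$. By (3.6),

$$F(U)-\tfrac12\langle U,X\rangle+\tfrac12\varepsilon\|U\|^2\ge\tfrac12\varepsilon\|U\|^2-\tfrac14\|X\|^2 .$$

Thus the left-hand side attains its minimum at some $U$. Its value at the origin is $0$, so this $U$ satisfies $\|\varepsilon U\|^2\le\varepsilon\|X\|^2/2$. By (3.2) and (3.6), the coupling attached to $U$ satisfies

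$$\mathbf{E}(G\,|\,\omega)=\tfrac12X-\varepsilon U,\qquad I=\big\langle U,\tfrac12X-\varepsilon U\big\rangle-F(U)\le\tfrac14\|X\|^2 .$$

For a general $X$, apply this to $X^{(k)}$ with $\varepsilon=1/k$. We obtain couplings such that

$$I(X^{(k)};G)\le \mathbf{E}|X|^2/4\qquad\text{and}\qquad \mathbf{E}\,h(X^{(k)})(2G-X^{(k)})\to0$$

for every bounded continuous $h$. The joint laws are tight, so a subsequence converges weakly to a coupling of $X$ and $G$. The first relation passes to the limit because relative entropy is jointly lower semicontinuous. The second passes to the limit because the second moments are bounded, and it gives $\mathbf{E}(2G\,|\,X)=X$. $\square$

PROOF OF THEOREM 1.3. Apply Lemma 4.3 with $\beta=14$ and with the set $C$ and the number $r$ of Lemma 4.4. We have $r>1.9451$, $r^2/2<1.8918$ and $\log8>2.0794$. By Lemma 4.4,

$$\frac{r^2/2+\Lambda}{\beta}<1.46473+\frac{1.8918-2.0794+0.0961}{14}<1.4582 .$$

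It remains to note that $1.9451/1.4582>1.3339$. $\square$

PROOF OF COROLLARY 1.4. Write $S(z)=\mathbb P^\circ\{f(2G)\ge z\}$. We can assume that $S(x)<1$ and that $f$ is not constant. Then $f(2G)$ is unbounded from above, so $-\log S$ is a finite convex function. This function tends to $0$ at $-\infty$ and is positive at $x$. Hence it has a supporting line at $x$ with a slope $b>0$, that is,

$$S(z)\le S(x)e^{-b(z-x)}\qquad\text{for all }z.$$

Take $t=x-1/b$. Markov's inequality and Theorem 1.1, applied to the convex function $(f-t)_+$, give

$$\mathbb P\{f(X)\ge x\}\le b\,\mathbf{E}(f(2G)-t)_+\le b\int_t^\infty S(z)\,dz\le e\,S(x).\qquad\square$$

PROOF OF PROPOSITION 2.2. Take $X=r\xi$ from Lemma 4.4 and $f(x)=\max_j|x_j|$. Then $c(4)\ge r/\mu>1.9451/1.46473>1.3279$. $\square$

**4. Auxiliary results.** The first two lemmas use the notation of Section 3. Lemma 4.1 collects standard properties of entropic couplings, with a proof for completeness.

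LEMMA 4.1. *The function* (3.1) *is continuously differentiable, and $0\le F\le W$. For every $U\in H$ there are positive functions $w_1,\dots,w_N$ on $\mathbb R^d$ such that $\sum_iw_i=1$ and $\mathbf{E}w_i(G)=p_i$, with the following property. Couple $\omega$ and $G$ by $\mathbb P\{\omega=i\,|\,G\}=w_i(G)$, and put*

$$m_{ij}=\mathbf{E}\,w_i(G)w_j(G),\qquad (MV)_i=\frac1{p_i}\sum_jm_{ij}V_j,\qquad I=\mathbf{E}\sum_iw_i(G)\log\frac{w_i(G)}{p_i}.$$

*Then $M$ is self-adjoint and* (3.2) *holds.*

PROOF. Let $\Psi(U,\alpha)$ be the expression minimized in (3.1). It is smooth, because the derivatives of the integrand are bounded by polynomials in $|G|$. Write

$$w_i(g)=\frac{p_i\exp\{U_i\cdot g+\alpha_i\}}{\sum_jp_j\exp\{U_j\cdot g+\alpha_j\}}.\tag{4.1}$$

Adding the same constant to all $\alpha_i$ does not change $\Psi$. So we can restrict $\alpha$ to the hyperplane $\sum_ip_i\alpha_i=0$. There

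$$\Psi\ge\max_i(\alpha_i+\log p_i),$$

and the right-hand side tends to infinity with $|\alpha|$. The Hessian of $\Psi$ in $\alpha$ is the quadratic form

$$a\mapsto \mathbf{E}\Big(\sum_iw_i(G)a_i^2-\Big(\sum_iw_i(G)a_i\Big)^2\Big),$$

which is positive definite on the hyperplane. Thus there is a unique minimizer $\alpha(U)$ on the hyperplane. It depends smoothly on $U$ by the implicit function theorem, so $F$ is smooth.

Use this minimizer in (4.1). The equations $\partial\Psi/\partial\alpha_i=0$ say that $\mathbf{E}w_i(G)=p_i$. They also show that

$$(\nabla F(U))_i=p_i^{-1}\,\partial\Psi/\partial U_i=p_i^{-1}\,\mathbf{E}\,G\,w_i(G)=\mathbf{E}(G\,|\,\omega=i).$$

We have $\nabla w_i=w_i\,(U_i-\sum_jw_jU_j)$. Gaussian integration by parts therefore gives

$$\mathbf{E}\,G\,w_i(G)=\mathbf{E}\nabla w_i(G)=p_i\,(U-MU)_i .$$

This proves the first relation in (3.2). The operator $M$ is self-adjoint because $m_{ij}=m_{ji}$.

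Substituting (4.1) into the definition of $I$, we get

$$I=\mathbf{E}(U_\omega\cdot G)-F(U)=\langle U,LU\rangle-F(U),$$

which is the second relation. Since $I\ge0$, this also shows that $F\le W$. Finally, concavity of the logarithm gives $\Psi\ge\sum_ip_i\,\mathbf{E}(U_i\cdot G)=0$. $\square$

LEMMA 4.2. *The operator $M$ and the number $I$ of Lemma 4.1 satisfy* (3.3).

PROOF. Let $Y\in K$. The nonnegative symmetric matrix $(m_{ij})$ has row sums $p_i$. By Jensen's inequality,

$$\sum_ip_i\,e^{\theta\cdot(MY)_i}\le\sum_{i,j}m_{ij}\,e^{\theta\cdot Y_j}=\sum_jp_j\,e^{\theta\cdot Y_j}\le e^{|\theta|^2/2}.$$

Hence $MY\in K$.

Fix $g$, and write $w_i=w_i(g)$ and $y=y(g)=\sum_iw_iY_i$. Concavity of the logarithm and (1.1) with $\theta=y$ give

$$|y|^2-\sum_iw_i\log\frac{w_i}{p_i}=\sum_iw_i\log\frac{p_i\,e^{y\cdot Y_i}}{w_i}\le\log\sum_ip_i\,e^{y\cdot Y_i}\le\frac{|y|^2}2 .$$

Put $g=G$ and take expectations. Since

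$$\mathbf{E}|y(G)|^2=\sum_{i,j}m_{ij}\,Y_i\cdot Y_j=\langle Y,MY\rangle,$$

we obtain $2I\ge\langle Y,MY\rangle=\|Y\|^2-\langle Y,LY\rangle$. $\square$

The next lemma discards most of the points of a product measure. This lowers the Gaussian width of the support and almost preserves (1.1).

LEMMA 4.3. *Let $C=-C$ be a finite set of unit vectors in $\mathbb R^k$, and let $\xi$ be uniform on $C$. Assume that $r\xi$ is subgaussian, where $r>0$. For $\beta>0$ and a standard Gaussian vector $g$ in $\mathbb R^k$, write*

$$\Lambda=\mathbf{E}\log\Big(\frac1{|C|}\sum_{x\in C}e^{\beta x\cdot g}\Big).$$

*If $0<c<r\beta/(r^2/2+\Lambda)$, then in some dimension there exist a subgaussian $X$ and a seminorm $f$ which satisfy* (1.5) *and $\mathbf{E}f(X)>c\,\mathbf{E}f(G)$.*

PROOF. Fix $\eta>0$. For a large integer $m$, put

$$d=km,\qquad \rho=r\sqrt m,\qquad \delta=\eta\rho^{-2}e^{-\rho^2/2},\qquad n=\lceil m^3/\delta\rceil .$$

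Then $\log n=mr^2/2+O(\log m)$. Let $\nu$ be the uniform law on $C^m\subset\mathbb R^d$. Let $\xi_1,\dots,\xi_n$ be independent with the law $\nu$, and let $\nu_n$ be their empirical law. The vector $r\xi_1$ is subgaussian, because it consists of independent subgaussian blocks.

For a fixed $A\subset C^m$, we have $\mathbf{E}(1+\eta)^{n\nu_n(A)}\le e^{n\eta\nu(A)}$. Since $(1+\eta)\log(1+\eta)\ge\eta$, Markov's inequality shows that

$$\nu_n(A)\le(1+\eta)\nu(A)+\delta\tag{4.2}$$

fails with probability at most $(1+\eta)^{-n\delta}\le(1+\eta)^{-m^3}$.

Half-spaces in $\mathbb R^d$ have Vapnik–Chervonenkis dimension $d+1$. By the lemma of Sauer (1972), they cut at most $(|C|^m+1)^{d+1}$ different subsets out of $C^m$. Therefore there are only $\exp\{O(m^2)\}$ sets of the form

$$A=\{x\in C^m:|\theta\cdot x|>t\}.$$

Let $\mathcal A$ be the event that (4.2) holds for all of them. Then $\mathbb P(\mathcal A)\to1$ as $m\to\infty$.

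We have $\cosh y-1=\int_0^{|y|}\sinh t\,dt$, and $|r\theta\cdot x|\le\rho|\theta|$ on $C^m$. Hence, on $\mathcal A$, for all $\theta$,

$$\int\big(\cosh(r\theta\cdot x)-1\big)\,\nu_n(dx)\le(1+\eta)\big(e^{|\theta|^2/2}-1\big)+\delta\big(\cosh(\rho|\theta|)-1\big).$$

For $l\ge1$,

$$\frac{\rho^{2l}}{(2l-1)!!}\le\rho^2\,\frac{(\rho^2/2)^{l-1}}{(l-1)!}\le\rho^2e^{\rho^2/2}.$$

Comparing power series, we conclude that $\delta(\cosh(\rho|\theta|)-1)\le\eta(e^{|\theta|^2/2}-1)$. Thus, on $\mathcal A$,

$$\int\cosh(r\theta\cdot x)\,\nu_n(dx)\le1+(1+2\eta)\big(e^{|\theta|^2/2}-1\big)\le e^{(1+2\eta)|\theta|^2/2}.\tag{4.3}$$

Let $f(x)=\max_{j\le n}|\xi_j\cdot x|$. Then

$$\beta f(G)\le\log\sum_j2\cosh(\beta\xi_j\cdot G).$$

Average first over the $\xi_j$, using Jensen's inequality and the symmetry of $C$, and then over $G$. The resulting expectation of $\beta f(G)$ is at most $\log(2n)+m\Lambda$. Since $f\ge0$, there is a realization of the $\xi_j$ in $\mathcal A$ for which

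$$\mathbf{E}f(G)\le\frac{\log(2n)+m\Lambda}{\beta\,\mathbb P(\mathcal A)}=(1+o(1))\,\frac{m\,(r^2/2+\Lambda)}\beta .$$

Fix this realization and write $\lambda=r(1+2\eta)^{-1/2}$. Let $X=\pm\lambda\xi_J$, where the sign and the index $J$ are independent and uniform. By (4.3), $X$ is subgaussian. Furthermore, $f(X)=\lambda m$, and $X/\lambda$ is a subgradient of $f$ at $X$. Choosing $\eta$ small and then $m$ large completes the proof. $\square$

LEMMA 4.4. *Let $C=\{\pm e_1,\dots,\pm e_4\}\subset\mathbb R^4$, let $\xi$ be uniform on $C$, and let $g$ be standard Gaussian in $\mathbb R^4$.*

(i) *The vector $r\xi$ is subgaussian for $r=0.2643^{-1/2}$.*

(ii) *The number $\mu=\mathbf{E}\max_j|g_j|$ satisfies $\mu=24\,\pi^{-3/2}\arcsin(1/3)<1.46473$.*

(iii) *For $\beta=14$, we have $\mathbf{E}\log\sum_{x\in C}e^{\beta x\cdot g}<\beta\mu+0.0961$.*

PROOF. (i) The function $u\mapsto\cosh\sqrt u-1$ is convex on $[0,\infty)$ and vanishes at $0$, so it is superadditive. Hence

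$$\mathbf{E}e^{r\theta\cdot\xi}=\tfrac14\sum_j\cosh(r\theta_j)\le\tfrac14\big(3+\cosh(r|\theta|)\big).$$

With $a=0.13215=1/(2r^2)$, it suffices to check that, for $u\ge0$,

$$e^{au}-\tfrac14\big(3+\cosh\sqrt u\big)=\sum_{l\ge1}\Big(\frac{a^l}{l!}-\frac1{4\,(2l)!}\Big)u^l\ge0 .$$

The coefficient with $l=3$ is positive. So are all later ones, because $(4l+2)a>1$ for $l\ge3$. Keeping five terms and rounding the coefficients down, we see that the series is at least $10^{-6}u\,P(u)$, where

$$P(u)=7150-1685u+37.4u^2+6.5u^3+0.266u^4 .$$

We have $P(6.7)>30$ and $|P'(6.7)|<12$, and $P''\ge74.8$ on $[0,\infty)$. By Taylor's formula, $P\ge30-12^2/149.6>0$ there.

(ii) Let $\varphi$ be the standard normal density and let $A(t)=\mathbb P\{|g_1|\le t\}$. Integrating by parts, we have

$$\mu=8\int_0^\infty t\varphi(t)A^3(t)\,dt=48\int_0^\infty\varphi^2(t)A^2(t)\,dt=\frac{12}{\sqrt\pi}\,\mathbf{E}A^2(|\zeta|),\tag{4.4}$$

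where $\zeta$ is centered normal with variance $1/2$. Take $\zeta$ independent of $g$. The variables $\zeta+g_1$ and $\zeta+g_2$ have correlation $1/3$, so

$$\mathbf{E}A^2(|\zeta|)=\mathbf{E}\,\mathrm{sign}(\zeta+g_1)\,\mathrm{sign}(\zeta+g_2)=\frac2\pi\arcsin\frac13 .$$

This gives $\mu=1.464727\ldots$.

(iii) Let $x_*$ be the point of $C$ which maximizes $x\cdot g$, and write $h=x_*\cdot g=\max_j|g_j|$. Then

$$\log\sum_{x\in C}e^{\beta x\cdot g}\le\beta h+\sum_{x\ne x_*}\log\big(1+e^{-\beta(h-x\cdot g)}\big).$$

Since $2h\ge\frac12\sum_j|g_j|$, the term with $x=-x_*$ has expectation at most

$$\big(\mathbf{E}e^{-\beta|g_1|/2}\big)^4\le\big(2\sqrt{2/\pi}\,/\beta\big)^4<0.00017 .$$

By symmetry, the other six terms have the total expectation

$$48\int_0^\infty\varphi(t)A^2(t)\int_0^{2t}\varphi(t-y)\log(1+e^{-\beta y})\,dy\,dt .\tag{4.5}$$

We have $\varphi(t-y)\le\varphi(t)+\varphi(1)y$, because $|\varphi'|\le\varphi(1)$. Also,

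$$\int_0^\infty\varphi A^2\,dt=\frac16,\qquad\int_0^\infty\log(1+e^{-\beta y})\,dy=\frac{\pi^2}{12\beta},\qquad\int_0^\infty y\log(1+e^{-\beta y})\,dy\le\frac1{\beta^2}.$$

Together with (4.4), these relations bound (4.5) by

$$\frac{\pi^2\mu}{12\beta}+\frac{8\varphi(1)}{\beta^2}<0.08605+0.00988 .$$

Adding $0.00017$ proves (iii). $\square$
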